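\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lamplighters and the Haagerup property]{Quasi-isometric lamplighter
groups with and without the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20E22, 22D55}
\keywords{Haagerup property, weak amenability, quasi-isometry,
permutational wreath product}

\begin{document}

\begin{abstract}
We give a short proof of Carette's theorem that the Haagerup property and weak
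amenability are not quasi-isometry invariants. The examples are two
permutational lamplighter groups over a free group. A bi-Lipschitz bijection
between them is obtained by sliding the ends of the edges of a tree by at most
one step.
\end{abstract}
\maketitle

Amenability of a finitely generated group is preserved both by measure
equivalence and by quasi-isometry. Two of its best known weakenings, the
Haagerup property and weak amenability, are still preserved by measure
equivalence. Answering a question from \cite{CTV}, Carette \cite{Carette}
proved that they are not preserved by quasi-isometry. This note gives a simpler
proof of his result.

\begin{theorem}[Carette]\label{thm:main}
There are quasi-isometric finitely generated groups $\Gamma$ and $\Lambda$ such
that $\Gamma$ is weakly amenable and has the Haagerup property, whereas
$\Lambda$ is not weakly amenable and does not have the Haagerup property.
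\end{theorem}

Carette's proof, the only earlier one we know of, uses graphs of $\ZZ^2$'s. It
combines the analysis of these groups by Cornulier and Valette \cite{CV} with
their quasi-isometric classification by Whyte (\cite{Whyte},
\cite[Appendix~A]{Carette}). We keep Carette's idea of comparing a matrix group
with its triangular subgroup, but we use neither of these two results. Instead
we put a lamp on each vertex of a graph, and let a free group permute the lamps
in two ways: through a solvable group for $\Gamma$, and through a group with
property~(T) for $\Lambda$. Then $\Gamma$ embeds in the product of a solvable
group and a free group, while $\Lambda$ is a variant of the non-Haagerup wreath
products of Chifan and Ioana \cite{CI}. The quasi-isometry comes from one
elementary lemma on trees, proved in Section~\ref{sec:trees}. The theorem is
proved in Section~\ref{sec:lamp}, and Section~\ref{sec:role} compares the
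argument with earlier ones.

\subsection{Definitions}\label{sec:defs}
Groups are countable and discrete unless stated otherwise. Graphs have no loops
or multiple edges, and we use the same letter for a graph and for its vertex
set.

\begin{definition} Let $G$ be a group.
\begin{itemize}
\item $G$ has the \textbf{Haagerup property} if the constant function $1$ is a
pointwise limit of normalized positive definite functions vanishing at
infinity.
\item $G$ is \textbf{weakly amenable} if $1$ is a pointwise limit of finitely
supported functions whose completely bounded multiplier norms are uniformly
bounded.
\item $G$ has \textbf{property (T)} if the following holds in every unitary
representation $\sigma$ of $G$: whenever unit vectors $\eta_k$ satisfy
$\|\sigma(g)\eta_k-\eta_k\|\to0$ for each $g\in G$, the distance from $\eta_k$
to the space of invariant vectors tends to $0$ (see \cite[\S1.1]{BHV}).
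\end{itemize}
\end{definition}

We quote three well-known facts.
\begin{enumerate}
\item[(F1)] Amenable groups and free groups have the Haagerup property and are
weakly amenable. Both properties pass to subgroups and to finite direct
products \cite[Chapter~12]{BO}.
\item[(F2)] The group $\SL_3(\ZZ[1/2])$, which is a lattice in
$\SL_3(\RR)\times\SL_3(\QQ_2)$, has property~(T) \cite[\S1.4 and \S1.7]{BHV}.
\item[(F3)] If $N$ is an amenable normal subgroup of a weakly amenable group
$G$, then some mean on $N$ is invariant both under translation by $N$ and under
conjugation by $G$ \cite[Theorem~A]{Ozawa}.
\end{enumerate}

\subsection{Labelled trees}\label{sec:trees}
Fix a graph $X$ and an integer $d\ge1$.

\begin{definition}
A \textbf{$d$-tree over $X$} is a tree whose vertices are labelled by vertices
of $X$, in such a way that every vertex with label $x$ has
\begin{enumerate}
\item[(a)] exactly $d+1$ neighbours with label $x$,
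\item[(b)] between $1$ and $d$ neighbours with label $y$, for each neighbour
$y$ of $x$ in $X$,
\end{enumerate}
and no other neighbours. It is \textbf{reduced} if the numbers in (b) all equal
$1$.
\end{definition}

\begin{lemma}\label{lem:trees}
If two $d$-trees over $X$ have a label in common, then there is a
label-preserving $9$-bi-Lipschitz bijection between their vertex sets.
\end{lemma}

\begin{proof}
In a reduced $d$-tree, the label of a vertex determines how many neighbours of
each label it has. So if both trees are reduced, we get a label-preserving
isomorphism by matching two vertices with the same label and extending sphere
by sphere. It therefore suffices to turn any $d$-tree $T$ into a reduced
$d$-tree $T'$ on the same labelled vertices, changing distances by a factor of
at most $3$.

Call \emph{piece} a maximal subtree of $T$ with constant label, and choose a
root in each piece. By (a), every vertex has at least $d$ children in its
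piece. Fix a piece $P$ and a neighbour $y$ of its label, and consider the ends
in $P$ of the edges joining $P$ to vertices with label $y$. By (b), each vertex
of $P$ originally carries between $1$ and $d$ of these ends. We redistribute
them, working outwards from the root, by the following rule.
\begin{quote}
A vertex that has received an end from its parent keeps that end. Any other
vertex keeps one of its original ends. In both cases the vertex passes its
remaining ends, of which there are at most $d$, to distinct children.
\end{quote}
Every vertex of $P$ is left with exactly one end. Every end moves at most once,
along an edge of $P$.

Different pairs $(P,y)$ involve different ends, so we can do this for all pairs
at once. Let $T'$ be the result. The pieces are unchanged, and collapsing each
of them to a point yields the same graph from $T'$ as from $T$, namely a tree.
Hence $T'$ is a tree. No end has changed its label, so $T'$ is a reduced
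$d$-tree. Finally, adjacent vertices of either tree are at distance at most $3$
in the other.
\end{proof}

\subsection{Permutational lamplighter groups}\label{sec:lamp}
Let a group $B$ act vertex-transitively on an infinite, locally finite graph
$X$ with base vertex $o$. Let $N=\bigoplus_X\ZZ/2\ZZ$ be the group of finite
sets of vertices, with symmetric difference written as $+$. To a homomorphism
$\rho\colon F\to B$ from a free group $F$ of finite rank we attach the
\textbf{lamplighter group}
\[
W_\rho=N\rtimes_\rho F,\qquad (c,w)(c',w')=(c+\rho(w)c',\,ww').
\]
We first show that the geometry of $W_\rho$ need not distinguish $B$ from a
transitive subgroup.

\begin{proposition}\label{prop:QI}
Suppose that $B$ is generated by finitely many elements, each sending $o$ to a
neighbour of $o$. Let $A\le B$ be a vertex-transitive subgroup. Then there are a
free group $F$ of finite rank, a homomorphism $\alpha\colon F\to A$ and a
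surjective homomorphism $\beta\colon F\to B$ such that $W_\alpha$ and $W_\beta$
are finitely generated and bi-Lipschitz equivalent.
\end{proposition}

\begin{proof}
Enlarge the given generating set to $b_1,\dots,b_n$ so that
$\{b_1o,\dots,b_no\}$ is the set of all neighbours of $o$, and pick $a_i\in A$
with $a_io=b_io$. Let $F$ be free on $s_1,\dots,s_n,t_1,\dots,t_{n+1}$, and put
\[
\alpha(s_i)=a_i,\qquad \beta(s_i)=b_i,\qquad \alpha(t_j)=\beta(t_j)=1.
\]
For $\rho\in\{\alpha,\beta\}$, give each vertex $w$ of the Cayley tree of $F$
the label $\rho(w)o$. The $2n+2$ neighbours $wt_j^{\pm1}$ have the same label as
$w$. The labels of the $2n$ neighbours $ws_i^{\pm1}$ are neighbours of
$\rho(w)o$, and every neighbour of $\rho(w)o$ occurs among them. We thus have
two $(2n+1)$-trees over $X$, and the label $o$ appears in both.
Lemma~\ref{lem:trees} gives a $9$-bi-Lipschitz bijection $f\colon F\to F$ with
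\begin{equation}\label{eq:labels}
\beta(f(w))\,o=\alpha(w)\,o\qquad\text{for all }w\in F.
\end{equation}

In particular $\alpha(F)o=\beta(F)o=X$, so each $W_\rho$ is generated by the
basis of $F$ together with $\{o\}\in N$. The corresponding Cayley graph consists
of the trees $\{c\}\times F$ for $c\in N$, and of edges joining $(c,w)$ to
$(c+\{\rho(w)o\},w)$. Consider the bijection
\[
W_\alpha\to W_\beta,\qquad (c,w)\mapsto(c,f(w)).
\]
This map and its inverse are $9$-Lipschitz on each tree, and by
\eqref{eq:labels} they send the other edges to edges. So both are
$9$-Lipschitz.
\end{proof}

The analytic properties of $W_\rho$, on the other hand, do depend on the image
of $\rho$. The failure of the Haagerup property below is a case of
\cite[Theorem~3.1]{CI}, and we include the argument of Chifan and Ioana. The
rest follows the treatment of $\RR^n\rtimes F$ in \cite[\S2]{CV}.

\begin{proposition}\label{prop:analytic}
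Let $\rho\colon F\to B$ be as above.
\begin{enumerate}
\item If $\rho(F)$ is amenable, then $W_\rho$ has the Haagerup property and is
weakly amenable.
\item If $\rho$ is surjective and $B$ has property \textup{(T)}, then $W_\rho$
has neither property.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $(c,w)\mapsto((c,\rho(w)),w)$ embeds $W_\rho$ in
$(N\rtimes\rho(F))\times F$. The first factor is amenable, so (F1) applies.

(2) Suppose that $W_\rho$ is weakly amenable. By (F3) there is a mean $m$ on $N$
invariant under translations and under $B$. As $N$ is infinite,
$m(\{\varnothing\})=0$. Therefore
\[
h\longmapsto\int_{N\setminus\{\varnothing\}}\frac1{|c|}\sum_{x\in c}h(x)\;dm(c)
\qquad(h\in\ell^\infty(X))
\]
is a $B$-invariant mean on $X$. By Day's convexity argument, $\ell^2(X)$ then
has almost invariant vectors \cite{Eymard}, hence a nonzero invariant vector by
property~(T). This is impossible, since $X$ is a single infinite orbit.

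Now let $\varphi_k=\langle\pi_k(\cdot)\xi_k,\xi_k\rangle$ be normalized positive
definite functions on $W_\rho$ tending pointwise to $1$. Let $\mu_k$ be the
spectral measure of $\xi_k$ on the dual group $\widehat N$, so that
$\varphi_k(c)=\int\chi(c)\,d\mu_k(\chi)$ for $c\in N$. If $b=\rho(w)$, then
$b_*\mu_k$ is the spectral measure of $\pi_k(w)\xi_k$. Hence, for each $b\in B$,
we have in total variation norm
\[
\|b_*\mu_k-\mu_k\|\le2\|\pi_k(w)\xi_k-\xi_k\|\longrightarrow0.
\]
Let $\nu$ be a convex combination, with positive weights, of the countably many
measures $b_*\mu_k$. It is quasi-invariant under $B$. The associated unitary
representation $\sigma$ of $B$ on $L^2(\nu)$ sends the unit vector
$\eta_k=(d\mu_k/d\nu)^{1/2}$ to $\sigma(b)\eta_k=(d(b_*\mu_k)/d\nu)^{1/2}$, so
\[
\|\sigma(b)\eta_k-\eta_k\|^2\le\|b_*\mu_k-\mu_k\|
\le2\|\sigma(b)\eta_k-\eta_k\|.
\]
By the first inequality and property (T), $\|\sigma(b)\eta_k-\eta_k\|\to0$
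uniformly in $b$. By the second,
\[
\sup_{x\in X}\bigl|\varphi_k(\{x\})-\varphi_k(\{o\})\bigr|
\le\sup_{b\in B}\|b_*\mu_k-\mu_k\|\longrightarrow0.
\]
So for large $k$ we have $|\varphi_k|\ge1/2$ on the infinitely many singletons,
and $\varphi_k$ does not vanish at infinity. Thus $W_\rho$ does not have the
Haagerup property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B=\SL_3(\ZZ[1/2])$ and let $A$ be its upper triangular subgroup. Let $X$ be
the orbit of $o=\ZZ^3$ under the action of $B$ on subgroups of $\QQ^3$. Join
distinct $L,L'\in X$ by an edge when $2L\subset L'\subset\frac12L$. This
relation is symmetric and $B$-invariant. The graph $X$ is locally finite because
$\frac12L/2L$ is finite, and it is infinite because it contains the vertices
$\diag(2^k,2^{-k},1)\,o$ for $k\in\ZZ$.

Each of the six elementary matrices $e_{ij}(1/2)$ sends $o$ to a neighbour of
$o$. Since $[e_{ij}(r),e_{jk}(1/2)]=e_{ik}(r/2)$ for distinct $i,j,k$, the group
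they generate contains all elementary matrices over the Euclidean ring
$\ZZ[1/2]$, so it is $B$. Next, Euclid's algorithm makes any $b\in B$ upper
triangular by integer column operations. Thus $B=A\cdot\SL_3(\ZZ)$, and $A$ is
transitive on $X$.

Proposition~\ref{prop:QI} now provides finitely generated groups
$\Gamma=W_\alpha$ and $\Lambda=W_\beta$ which are bi-Lipschitz equivalent, hence
quasi-isometric.\footnote{In \cite{Carette} quasi-isometry is defined,
equivalently, by commuting free, proper, cocompact actions on a locally compact
space. One such space is the set of all $9$-bi-Lipschitz bijections
$\Gamma\to\Lambda$, with the topology of pointwise convergence. The bijections
sending $1$ to $1$ form a compact open fundamental domain for both translation
actions.} The group $A$ is solvable and $B$ has property~(T) by (F2), so
Proposition~\ref{prop:analytic} completes the proof.
\end{proof}

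\begin{remark}
Carette's examples have features that are not part of Theorem~\ref{thm:main}.
They are finitely presented, and Arnt, Pillon and Valette use them to treat
equivariant compression \cite[Appendix~B]{Carette}. Our groups are not finitely
presented, because $F$ has infinitely many orbits on $X\times X$ (see
\cite{Cor06}), and we make no claim about their compression.
\end{remark}

\subsection{The role of the generators acting trivially}\label{sec:role}
The labelling $w\mapsto\rho(w)o$ takes the place of the holonomy map of a graph
of $\ZZ^n$'s. To compare two such maps, Whyte \cite[Appendix~A]{Carette} builds
model spaces, establishes a trichotomy for holonomies, proves approximate
lifting lemmas, and covers the Bass--Serre tree by lifted subtrees. He then
reattaches the remaining edges, by means of a matching lemma, to reach a tree
that is unique up to isomorphism. Lemma~\ref{lem:trees} is modelled on this last
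step; a related argument for free products appears in \cite{PW}.

The other steps are not needed here, for two reasons. First, the generators
$t_j$ supply the subtrees: the pieces are the cosets of
$\langle t_1,\dots,t_{n+1}\rangle$, and they branch enough for the matching to
be given by an explicit rule. Second, the labels lie in a graph rather than in
$\GL_n(\RR)$. They can therefore be preserved exactly, and the quasi-isometry
leaves the lamps untouched.

Wreath products were used to disprove quasi-isometry invariance of other
properties by Dyubina \cite{Dyubina}. For normal point stabilizers, Dumoncel
\cite{Dumoncel} constructs quasi-isometries of permutational wreath products
from coset-preserving quasi-isometries of the acting groups, which is the
principle behind the last paragraph of the proof of Proposition~\ref{prop:QI}.
The Haagerup property for wreath products with commensurated point stabilizers,
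such as ours, is studied by Cornulier in \cite{Cor19}.

\end{document}
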